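\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Polynomial functions on closed affine manifolds]{Polynomial functions on closed affine manifolds of low dimension or low rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study polynomials that are bounded on the developing image of a closed affine manifold. Fried proved in 1982 that they are constant in dimension at most three. We prove this in dimension at most five, and in every dimension when the Zariski closure of the holonomy has real rank at most one. In both cases the manifold has no nonconstant polynomial function. The results also hold for NIL-affine manifolds and for all quasi-homogeneous open sets.
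\end{abstract}

\maketitle

\section{Introduction}

An affine manifold is a manifold with an atlas whose coordinate changes are affine maps of $\R^n$. If $M$ is a connected affine manifold, its charts assemble into a developing map $\widetilde M\to\R^n$. This is a local diffeomorphism, equivariant for a holonomy group $\Gamma\leq\Aff(\R^n)$. A function on $M$ is called \emph{polynomial} if it is a polynomial in each chart. Such functions correspond to $\Gamma$-invariant polynomials on $\R^n$.

Holomorphic functions on a compact connected complex manifold are constant, and it is natural to ask whether polynomial functions on a closed affine manifold behave in the same way. The problem goes back to the work of Fried, Goldman and Hirsch on polynomial tensors (see \cite{FGH}, \cite{GH1}, \cite{Fried}). It can be phrased in terms of the developing image.

\medskip

\noindent{\it Question}: Is every polynomial that is bounded on the developing image of a closed affine manifold constant?

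\medskip

The answer is positive in several situations. If $\Gamma$ fixes a point, one reduces to homogeneous invariant polynomials, and these have no critical value other than zero. If $M$ is complete or has parallel volume, Goldman and Hirsch \cite{GH2} showed that the Zariski closure of $\Gamma$ is transitive on $\R^n$, so there are no invariants at all. Fried \cite{Fried} gave a positive answer for polynomials of degree one in every dimension, for all polynomials when $n\leq 3$, and under various further conditions on $M$. We know of no earlier result that covers all closed affine manifolds of dimension four.

The difficulty is that real polynomials have no maximum principle, even when they have many symmetries. For example, $1-v^2-s^2t$ is invariant under the maps
\begin{equation}\label{eq:example}
(s,v,t)\mapsto(s,\;v+\epsilon s^2,\;t-2\epsilon v-\epsilon^2s^2),\qquad (s,v,t)\mapsto(\lambda s,\,v,\,\lambda^{-2}t),
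\end{equation}
and it has a local maximum at $(0,0,1)$. Its level sets are the familiar Danielewski surfaces. The first family in \eqref{eq:example} is polynomial and not affine, but actions of this kind appear as soon as one restricts an affine action to an invariant hypersurface.

We therefore work in a larger setting. Let $X$ be a 1-connected nilpotent Lie group and let $\Aff(X)=X\rtimes\Aut(X)$. A polynomial on $X$ is a polynomial in exponential coordinates. Manifolds modelled on $(\Aff(X),X)$ are called NIL-affine, and $X=\R^n$ gives affine manifolds.

\begin{definition}
A subgroup $\Gamma\leq\Aff(X)$ \emph{sweeps} a nonempty open set $\Omega_0\subseteq X$ if $\Omega_0=\Gamma C_0$ for some compact set $C_0$. An open set that is swept by some subgroup is called \emph{quasi-homogeneous}.
\end{definition}

The holonomy group of a closed manifold sweeps its developing image. We do not assume that $\Gamma$ is discrete or acts properly. By the \emph{real rank} of a real algebraic group we mean the dimension of a maximal $\R$-split torus, central tori included.

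\begin{thma}[Theorem \ref{thm:rank}]
Suppose that $\Gamma\leq\Aff(X)$ sweeps $\Omega_0$ and that the Zariski closure of $\Gamma$ has real rank at most one. Then every polynomial that is bounded on $\Omega_0$ is constant.
\end{thma}

There is no restriction here on the unipotent radical or on the compact factors, and the linear holonomy need not be reductive or unimodular. Semisimple linear holonomy of rank one has recently been studied, for the different problem of completeness, by Diaf, Galiay and Hanounah \cite{DGH}.

Next, we remove all hypotheses on the group in low dimensions.

\begin{thmb}[Theorem \ref{thm:dim}]
If $\dim X\leq5$, then every polynomial that is bounded on a quasi-homogeneous open subset of $X$ is constant.
\end{thmb}

This settles the Question in dimensions four and five. For closed manifolds we obtain the following.

\begin{corc}[Corollary \ref{cor:manifolds}]
Let $M$ be a closed connected affine or NIL-affine manifold. Suppose that $\dim M\leq 5$, or that the Zariski closure of the holonomy has real rank at most one. Then every nonconstant polynomial is unbounded on the developing image, and every polynomial function on $M$ is constant. Moreover, the space of closed polynomial $1$-forms on $M$ embeds in $H^1(M;\R)$.
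\end{corc}

We do not answer the Question in general. The bounds on the rank and on the dimension are used in an essential way (see Remark \ref{rmk:limits}), and our results should not be read as evidence for a positive answer beyond them.

As in \cite{GH2}, we begin by passing to the Zariski closure of $\Gamma$. A maximal reductive subgroup of the closure fixes a point of $X$, and this lets us replace the closure by a triangular group with a diagonal torus. We then study a counterexample of least dimension. The main step is Lemma \ref{lem:poles}. It shows that in such a counterexample, invariant rational functions cannot have poles only along the invariant coordinate hyperplanes.

\section{Triangular Actions}

This section contains the lemmas needed for the two theorems. We first describe a class of actions that is stable under the operations used in the induction.

\begin{definition}
Let $B=A\ltimes N$, where $A=(\R_{>0})^r$ and $N$ is a 1-connected nilpotent Lie group. An action of $B$ on $\R^n$ is \emph{triangular}, of \emph{dimension} $n$ and \emph{rank} $r$, if the following hold.
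\begin{enumerate}[(i)]
\item Each $a\in A$ multiplies $x_i$ by $a^{w_i}$, where $w_i\in\Q^r$.
\item Each $u\in N$ sends $x_i$ to $x_i+p_i(u;x_1,\dots,x_{i-1})$, where $p_i$ is polynomial in $u$ and $x$.
\end{enumerate}
A function $h$ has \emph{weight} $w$ if $h(ax)=a^wh(x)$ for all $a\in A$. A \emph{domain} for the action is a nonempty open set of the form $\Omega=BC$ with $C$ compact.

The action is \emph{exceptional} if it has a domain and a nonconstant $B$-invariant polynomial. It is \emph{minimal} if it is exceptional and there is no exceptional action of smaller dimension and of rank at most $r$.
\end{definition}

Whenever an action is exceptional, $\Omega$ will denote a domain for it.

\begin{lemma}\label{lem:reduction}
Suppose that $\Gamma\leq\Aff(X)$ sweeps $\Omega_0$ and that some nonconstant polynomial is bounded on $\Omega_0$. Then there is an exceptional action of dimension $\dim X$ whose rank is the real rank of the Zariski closure $G$ of $\Gamma$.
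\end{lemma}

\begin{proof}
The $\Gamma$-translates of the given polynomial span a finite-dimensional space. The supremum over $\Omega_0$ is a $\Gamma$-invariant norm on this space, so $\Gamma$ also preserves an inner product on it. Let $f$ be the sum of the squares of an orthonormal basis. Then $f$ is $\Gamma$-invariant, and hence $G$-invariant. It is nonconstant, because top-degree terms of squares of real polynomials cannot cancel.

Write $G=UH$, where $U$ is the unipotent radical and $H$ is a maximal reductive subgroup \cite{Mostow}. Every reductive subgroup of $\Aff(X)$ fixes a point of $X$ (see \cite[Lemma 3.4]{DP}). After conjugating, we have $H\leq\Aut(X)$. Let $H^0=AN_HK$ be an Iwasawa decomposition of the identity component, where $K$ is compact and $A$ is the identity component of a maximal split torus. Put $N=N_HU$ and $B=AN$. Then $N$ is unipotent, and $G=BK'$ for some compact set $K'$. It follows that $G\Omega_0=B(K'C_0)$ is a domain.

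The image of $B$ in $\Aut(X)$ is triangularizable over $\R$. So we may refine the lower central series of the Lie algebra of $X$ to a complete invariant flag, and choose a basis of $A$-eigenvectors adapted to it. In the corresponding exponential coordinates, suitably ordered, left translations and the automorphisms coming from $N$ have the form (ii). The group $A$ acts as in (i).
\end{proof}

Compactness will enter through the first part of the next lemma.

\begin{lemma}\label{lem:basic}
Consider a triangular action on $\R^n$.
\begin{enumerate}[(a)]
\item Let $\Omega$ be a domain and let $Z$ be a closed $B$-invariant set that meets $\Omega$. Then every $B$-invariant polynomial attains its maximum and its minimum on $\Omega\cap Z$.
\item A nonconstant monomial has no nonzero critical value. Consequently, if there is a domain, then no nonconstant monomial is $B$-invariant.
\item Suppose that $x_1,\dots,x_{n-1}$ are $N$-invariant and that there is a nonconstant $B$-invariant polynomial. Then there is a nonconstant $B$-invariant monomial.
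\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\Omega\cap Z=B(C\cap Z)$.

The first claim of (b) is Euler's identity. By (a), a nonconstant invariant polynomial has two distinct critical values, which gives the second claim.

For (c), note that $N$ acts through vector fields of the form $q(x_1,\dots,x_{n-1})\,\partial/\partial x_n$. If all of them vanish, every polynomial is $N$-invariant. Otherwise the $N$-invariant polynomials are exactly those that do not involve $x_n$. In both cases each monomial of a $B$-invariant polynomial is $B$-invariant.
\end{proof}

An \emph{invariant coordinate} is an $N$-invariant polynomial
\[
\sigma=x_j-p(x_1,\dots,x_{j-1})
\]
with $p(0)=0$ and with the same weight as $x_j$. We may replace $x_j$ by $\sigma$ and move it to the first place. The action remains triangular and the origin does not change. Invariant coordinates exist whenever $N$ is not transitive, as we now show.

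\begin{lemma}\label{lem:retraction}
Suppose that $N$ is not transitive on $\R^n$. Let $d<n$ be the largest integer such that the induced action of $N$ on the first $d$ coordinates is transitive. Let $Y_0=\{x_1=\dots=x_d=0\}$ and let $N_0$ be its stabilizer in $N$. Then $AN_0$ acts triangularly on $Y_0$, and there is a polynomial submersion $\rho:\R^n\to Y_0$ with the following properties.
\begin{enumerate}[(a)]
\item The map $h\mapsto h\circ\rho$ is a weight-preserving isomorphism from the $N_0$-invariant polynomials on $Y_0$ onto the $N$-invariant polynomials on $\R^n$. Its inverse is restriction to $Y_0$.
\item The function $x_{d+1}$ is $N_0$-invariant on $Y_0$, and $x_{d+1}\circ\rho$ is an invariant coordinate.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leq i\leq d$, let $S_i$ be the stabilizer in $N$ of the subspace $\{x_1=\dots=x_i=0\}$. It is normalized by $A$. It is connected, because $N/S_i\cong\R^i$. On this subspace, $S_i$ changes $x_{i+1}$ by constants, which form a connected subgroup of $\R$. By the choice of $d$, this subgroup is $\R$ for $i<d$ and is zero for $i=d$. In particular $x_{d+1}$ is invariant on $Y_0$ under $N_0=S_d$.

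For $1\leq i\leq d$, choose a one-parameter subgroup $u_i(t)$ of $S_{i-1}$ that adds $t$ to $x_i$ on $\{x_1=\dots=x_{i-1}=0\}$. Put
\[
\rho_i(x)=u_i(-x_i)\,x,\qquad \rho=\rho_d\circ\dots\circ\rho_1 .
\]
Then $\rho$ is a polynomial retraction onto $Y_0$, and $\rho(x)\in Nx$. For $l>d$, the $l$-th component of $\rho$ is $x_l$ plus a polynomial in $x_1,\dots,x_{l-1}$. Hence $\rho$ is a submersion.

Each $N$-orbit meets $Y_0$ in exactly one $N_0$-orbit. So $h\mapsto h\circ\rho$ is inverse to restriction. Restriction commutes with $A$, which proves (a). The rest of (b) follows from the form of the $(d+1)$-st component of $\rho$.
\end{proof}

New exceptional actions can be obtained by pulling back.

\begin{lemma}\label{lem:pullback}
Let $B$ act triangularly on $\R^n$ and on $\R^{n'}$. Let $\pi:\R^{n'}\to\R^n$ be a proper equivariant polynomial map with $\pi(0)=0$. Suppose that $\Omega\subseteq\R^n$ is a domain, that $f$ is a $B$-invariant polynomial on $\R^n$, and that the image of $\pi$ contains a point $x^*\in\Omega$ with $f(x^*)\neq f(0)$. Then the action on $\R^{n'}$ is exceptional, with domain $\pi^{-1}(\Omega)$.
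\end{lemma}

\begin{proof}
The set $\pi^{-1}(\Omega)=B\,\pi^{-1}(C)$ is open and nonempty, and $\pi^{-1}(C)$ is compact. The polynomial $f\circ\pi$ is invariant and nonconstant.
\end{proof}

We now turn to minimal actions.

\begin{lemma}\label{lem:hyperplane}
Let $\sigma$ be an invariant coordinate of a minimal action. Then $\sigma$ has nonzero weight, and every $B$-invariant polynomial that vanishes at the origin is divisible by $\sigma$.
\end{lemma}

\begin{proof}
We may assume that $\sigma=x_1$. Its weight is nonzero by Lemma \ref{lem:basic}(b).

Suppose that $\Omega$ misses $\{\sigma=0\}$. After changing the sign of $\sigma$, we may assume that $\Omega$ meets $Y=\{\sigma=1\}$. Let $A'\leq A$ be the stabilizer of $Y$. Choose a one-parameter subgroup $\lambda(t)$, $t>0$, of $A$ that multiplies $\sigma$ by $t$. The group $B'=A'N$ acts triangularly on $Y$. The set $C\cap\{\sigma>0\}$ is compact, and
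\[
\Omega\cap Y=B'\cdot\{\lambda(\sigma(c))^{-1}c \;:\; c\in C,\ \sigma(c)>0\}.
\]
So $\Omega\cap Y$ is a domain for $B'$. Since $AY$ is open, a nonconstant $B$-invariant polynomial is nonconstant on $Y$. Thus the action of $B'$ on $Y$ is exceptional, contrary to minimality.

Therefore $\Omega$ meets $\{\sigma=0\}$, and the intersection is a domain for the triangular action of $B$ on this hyperplane. By minimality, every $B$-invariant polynomial is constant on the hyperplane. The hyperplane contains the origin, and the lemma follows.
\end{proof}

The next lemma is a normalization that removes fractional exponents.

\begin{lemma}\label{lem:normalize}
Suppose that in a minimal action the coordinates $x_1,\dots,x_k$ are $N$-invariant and have linearly independent weights. After a substitution $x_i=c_i\tau_i^M$ for $i\leq k$, with $c_i\neq0$, and after renaming $\tau_i$ as $x_i$, we obtain a minimal action of the same dimension and rank with the following properties.
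\begin{enumerate}[(a)]
\item Its domain meets $Y=\{x_1=\dots=x_k=1\}$.
\item For each $j\leq k$ there is a one-parameter subgroup $\lambda_j(t)$ of $A$ that multiplies $x_j$ by $t$, fixes $x_i$ for $i\leq k$ with $i\neq j$, and multiplies the remaining coordinates by integer powers of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be a nonconstant invariant polynomial with $f(0)=0$, and choose $x^*\in\Omega$ with $f(x^*)\neq0$. By Lemma \ref{lem:hyperplane}, the numbers $c_i=x_i^*$, $i\leq k$, are nonzero.

Let $N$ fix $\tau_i$, and give $\tau_i$ the weight $w_i/M$. The substitution is then a proper equivariant map between triangular actions. By Lemma \ref{lem:pullback} the new action is exceptional, and hence minimal. Part (a) holds because $x^*$ has a preimage with all $\tau_i=1$. Since the weights are rational and $w_1,\dots,w_k$ are independent, part (b) holds for sufficiently divisible $M$.
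\end{proof}

In the situation of Lemma \ref{lem:normalize} we call the action \emph{normalized}. We write $A'$ for the stabilizer of $Y$ in $A$, so that $B'=A'N$ acts triangularly on $Y$, with origin $o=(1,\dots,1,0,\dots,0)$.

Every $B'$-invariant polynomial $y$ on $Y$ extends to the orthant $\{x_1>0,\dots,x_k>0\}$ by
\[
\tilde y(x)=y\big(\lambda_1(x_1)^{-1}\cdots\lambda_k(x_k)^{-1}x\big).
\]
This extension is $B$-invariant, because $A$ normalizes $N$. By Lemma \ref{lem:normalize}(b), it lies in $\R[x_1^{\pm1},\dots,x_k^{\pm1},x_{k+1},\dots,x_n]$. The following lemma is the heart of the argument.

\begin{lemma}\label{lem:poles}
For a normalized minimal action, $\tilde y$ is a polynomial, and $\tilde y(0)=y(o)$.
\end{lemma}

\begin{proof}
We may assume that $y\neq0$. Let $f$ be a nonconstant $B$-invariant polynomial with $f(0)=0$. Write
\[
f=x_1^{e_1}\cdots x_k^{e_k}\,\Delta,\qquad \tilde y=x_1^{-\kappa_1}\cdots x_k^{-\kappa_k}\,g,
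\]
where $\kappa_i\in\Z$ and the polynomials $\Delta$ and $g$ are divisible by none of $x_1,\dots,x_k$. By Lemma \ref{lem:hyperplane}, every $e_i$ is positive. The weight of $\Delta$ is $-\sum_i e_iw_i$, which is nonzero. Since $A$ fixes the origin, it follows that $\Delta(0)=0$.

Suppose that some $\kappa_j$ is positive. Choose $i$ for which $\kappa_i/e_i$ is largest, so that $\kappa_i>0$. Then
\[
h=\tilde y^{\,e_i}f^{\kappa_i}=g^{e_i}\Delta^{\kappa_i}\prod_{j\leq k}x_j^{\kappa_ie_j-e_i\kappa_j}
\]
is a $B$-invariant polynomial. It vanishes at the origin, because $\Delta$ does. But it is not divisible by $x_i$, which contradicts Lemma \ref{lem:hyperplane}. Hence $\tilde y$ is a polynomial.

Finally, the origin lies in the closure of $Ao$, so $\tilde y(0)=y(o)$.
\end{proof}

The set $\Omega\cap Y$ need not be a domain for $B'$. Nevertheless, invariant polynomials still have critical points on it.

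\begin{corollary}\label{cor:critical}
For a normalized minimal action, let $y$ be a nonconstant $B'$-invariant polynomial on $Y$ with $y(o)=0$. Then $y$ has a critical point $x^*\in\Omega\cap Y$ with $y(x^*)\neq0$.
\end{corollary}

\begin{proof}
Let $Z=\{x_1\geq0,\dots,x_k\geq0\}$. By Lemmas \ref{lem:poles} and \ref{lem:hyperplane}, the polynomial $\tilde y$ vanishes on the boundary of $Z$. It does not vanish identically on the nonempty open subset $\Omega\cap Y$ of $Y$. By Lemma \ref{lem:basic}(a), it has a nonzero maximum or minimum on $\Omega\cap Z$, attained in the interior of $Z$. An element of $A$ moves such a point into $Y$.
\end{proof}

The last lemma shows that in dimension at most three, the behavior seen in \eqref{eq:example} is the only source of nonzero critical values. No domain is assumed to exist.

\begin{lemma}\label{lem:three}
Consider a triangular action on $\R^m$, $m\leq3$, whose first coordinate $s$ is $N$-invariant and has nonzero weight. Suppose that there is a nonconstant $B$-invariant polynomial. Then there is a nonconstant $B$-invariant polynomial $y$, with $y(0)=0$, such that one of the following holds.
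\begin{enumerate}[(a)]
\item The polynomial $y$ has no nonzero critical value.
\item We have $m=3$, and every critical point of $y$ at which $y\neq0$ lies in $\{s=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the first $m-1$ coordinates are $N$-invariant, then (a) holds by Lemma \ref{lem:basic}. So we may assume that $m=3$, with coordinates $(s,v,t)$, and that $v$ is not $N$-invariant.

The vector fields of the action of $N$ are spanned by eigenvectors of $A$. Choose such an eigenvector $D$ with $Dv\neq0$. Then $Dv$ is a polynomial in $s$ having a weight, so it is a monomial. After scaling,
\[
D=s^a\,\partial/\partial v+q(s,v)\,\partial/\partial t .
\]
Let $b\geq0$ be the least integer for which
\[
g=s^b\Big(t-s^{-a}\int_0^v q(s,\xi)\,d\xi\Big)
\]
is a polynomial. Then $g$ has a weight and $g(0)=0$. The kernel of $D$ in $\R[s^{\pm1},v,t]$ is $\R[s^{\pm1},g]$. By the choice of $b$, the polynomial $g(0,v,t)$ is nonconstant. Hence the kernel of $D$ in $\R[s,v,t]$ is $\R[s,g]$.

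The given invariant polynomial therefore has the form $F(s,g)$, and $F$ involves $g$ because $s$ has nonzero weight. For any vector field $D'$ of the action of $N$, we have
\[
0=D'\big(F(s,g)\big)=\frac{\partial F}{\partial g}(s,g)\;D'g .
\]
So $g$ is $N$-invariant. Let $y=s^ig^j$, with $j\geq1$, be a monomial that occurs in $F$. It is $B$-invariant and vanishes at the origin. Its derivative $\partial y/\partial t=j\,s^{i+b}g^{j-1}$ is nonzero wherever $s\neq0$ and $y\neq0$. This proves (b).
\end{proof}

\section{Main Results}

In rank one, Corollary \ref{cor:critical} gives the result at once.

\begin{theorem}\label{thm:rank}
Suppose that $\Gamma\leq\Aff(X)$ sweeps $\Omega_0$ and that the Zariski closure of $\Gamma$ has real rank at most one. Then every polynomial that is bounded on $\Omega_0$ is constant.
\end{theorem}

\begin{proof}
If not, Lemma \ref{lem:reduction} gives an exceptional action of rank at most one. Among such actions choose one of least dimension, so that it is minimal. The group $N$ is not transitive. By Lemma \ref{lem:retraction}, we may assume that $x_1$ is $N$-invariant. Its weight is nonzero by Lemma \ref{lem:hyperplane}, so the rank is one.

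Normalize the action with $k=1$. Then $A'$ is trivial and $B'=N$. A nonconstant $B$-invariant polynomial is nonconstant on $Y$, since $AY$ is open. Hence $N$ is not transitive on $Y$, and Lemma \ref{lem:retraction} provides an invariant coordinate $y$ on $Y$. This is a nonconstant $B'$-invariant polynomial with $y(o)=0$ and without critical points, contrary to Corollary \ref{cor:critical}.
\end{proof}

In higher rank the torus $A'$ may be nontrivial, and a further analysis is needed.

\begin{theorem}\label{thm:dim}
If $\dim X\leq5$, then every polynomial that is bounded on a quasi-homogeneous open subset of $X$ is constant.
\end{theorem}

\begin{proof}
If not, Lemma \ref{lem:reduction} gives an exceptional action of dimension at most five. Choose an exceptional action of least dimension $n\leq5$. It is minimal. Let $f$ be a nonconstant invariant polynomial with $f(0)=0$.

By Lemma \ref{lem:retraction}, we may assume that $x_1$ is $N$-invariant. Let $k\geq1$ be the largest integer such that $x_1,\dots,x_k$ are all $N$-invariant. By parts (b) and (c) of Lemma \ref{lem:basic}, we have $k\leq n-2\leq3$.

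\medskip

\noindent\underline{{\bf Step 1:} The weights $w_1,\dots,w_k$ are linearly independent.}

\smallskip

By Lemma \ref{lem:basic}(b), these weights satisfy no nontrivial relation with nonnegative rational coefficients. So they are nonzero and generate a rational cone that contains no line.

Suppose that they span a space of dimension $l<k$. Then $l\leq2$, so the cone has exactly $l$ extreme rays. Choose rational vectors $\psi_1,\dots,\psi_l$ on these rays, small enough that
\[
w_i=\sum_{j=1}^l m_{ij}\psi_j\qquad(i\leq k)
\]
with nonnegative integers $m_{ij}$. Choose $x^*\in\Omega$ with $f(x^*)\neq0$. By Lemma \ref{lem:hyperplane}, $x_i^*\neq0$ for $i\leq k$. Define $\pi:\R^l\times\R^{n-k}\to\R^n$ by
\[
x_i=x_i^*\,\tau_1^{m_{i1}}\cdots\tau_l^{m_{il}}\qquad(i\leq k),
\]
leaving $x_{k+1},\dots,x_n$ unchanged. Each extreme ray contains some $w_i$, so a positive power of each $\tau_j$ appears, up to a nonzero constant, among the components of $\pi$. Thus $\pi$ is proper.

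Let $N$ fix $\tau_j$ and give $\tau_j$ the weight $\psi_j$. Then $\pi$ is equivariant for a triangular action on the source, $\pi(0)=0$, and $x^*$ lies in the image. By Lemma \ref{lem:pullback} we obtain an exceptional action of dimension $n-k+l<n$, a contradiction.

\medskip

\noindent\underline{{\bf Step 2:} Reduction to a single case.}

\smallskip

Normalize the action as in Lemma \ref{lem:normalize}. The coordinate $x_{k+1}$ is still not $N$-invariant. It is not $N$-invariant on $Y$ either, since it has a weight, $A$ normalizes $N$, and $AY$ is open. Hence $N$ is transitive on the first coordinate of $Y$. On the other hand, $f$ is nonconstant on $Y$, so $N$ is not transitive on $Y$.

Apply Lemma \ref{lem:retraction} to the action of $B'$ on $Y$. We obtain an integer $d\geq1$, a subspace $Y_0$ of dimension $n-k-d\leq3$, and a submersion $\rho:Y\to Y_0$. The first coordinate $s$ of $Y_0$ is $N_0$-invariant. The invariant coordinate $s\circ\rho$ has no critical point. So by Corollary \ref{cor:critical} it is not $B'$-invariant, that is, $s$ has nonzero weight for $A'$.

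The restriction of $f$ to $Y_0$ is nonconstant, by Lemma \ref{lem:retraction}(a). Thus Lemma \ref{lem:three} applies to the action of $A'N_0$ on $Y_0$, and gives a polynomial $y_0$. Put $y=y_0\circ\rho$. By Corollary \ref{cor:critical}, $y$ has a critical point $x^*\in\Omega\cap Y$ with $y(x^*)\neq0$. Since $\rho$ is a submersion, $\rho(x^*)$ is a critical point of $y_0$.

This excludes case (a) of Lemma \ref{lem:three}. Therefore $\dim Y_0=3$, which forces $n=5$ and $k=d=1$, and moreover $s(\rho(x^*))=0$. By Lemma \ref{lem:poles}, $\tilde y$ is a $B$-invariant polynomial on $\R^5$ with
\begin{equation}\label{eq:values}
\tilde y(0)=0,\qquad \tilde y(x^*)\neq0 .
\end{equation}

\medskip

\noindent\underline{{\bf Step 3:} The remaining case is impossible.}

\smallskip

On $Y=\{x_1=1\}$ we have $s\circ\rho=x_3-p(x_2)$, with $p(0)=0$. This function has nonzero weight for $A'$, so $p$ has at most one term. Write $p(x_2)=c\,x_2^{\mu}$ with $\mu\geq1$, where $c$ may be zero.

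Extending from $Y$ by means of $\lambda_1$, we find an integer $\nu$ such that
\[
\sigma=x_3-c\,x_1^{-\nu}x_2^{\mu}
\]
is $N$-invariant and has the weight $w_3$ for $A$. It vanishes at $x^*$. We distinguish two possibilities.

\smallskip

\noindent{\bf Case 1:} $c=0$ or $\nu\leq0$. Then $\sigma$ is an invariant coordinate on $\R^5$. By Lemma \ref{lem:hyperplane} it divides $\tilde y$, which contradicts \eqref{eq:values}.

\smallskip

\noindent{\bf Case 2:} $c\neq0$ and $\nu>0$. Then $\mu w_2=\nu w_1+w_3$. An element $u\in N$ acts by
\[
x_2\mapsto x_2+p_2(u;x_1),\qquad x_3\mapsto x_3+p_3(u;x_1,x_2),
\]
and the invariance of $\sigma$ says that
\begin{equation}\label{eq:divisible}
x_1^{\nu}\,p_3=c\,\big((x_2+p_2)^{\mu}-x_2^{\mu}\big).
\end{equation}
Comparing the coefficients of $x_2^{\mu-1}$, we see that $x_1^\nu$ divides $p_2$. Consider the proper polynomial map
\[
\pi:\R^4\to\R^5,\qquad \pi(\alpha,\beta,x_4,x_5)=(\alpha^{\mu},\;\alpha^{\nu}\beta,\;c\beta^{\mu},\;x_4,\;x_5).
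\]
Give $\alpha$ and $\beta$ the weights $w_1/\mu$ and $w_3/\mu$. Let $u\in N$ fix $\alpha$, send
\[
\beta\mapsto\beta+\alpha^{-\nu}p_2(u;\alpha^{\mu}),
\]
and act on $x_4$ and $x_5$ by the original formulas composed with $\pi$. These formulas are polynomial and triangular, and \eqref{eq:divisible} shows that they make $\pi$ equivariant. They define an action of $B$: for each fixed $\alpha\neq0$ the map $\pi$ is injective, so the group law holds there, and it extends to $\alpha=0$ by continuity.

Finally, $\pi(0)=0$ and $x^*=\pi(1,x_2^*,x_4^*,x_5^*)$. By \eqref{eq:values} and Lemma \ref{lem:pullback}, the action on $\R^4$ is exceptional. This contradicts the choice of $n=5$ and completes the proof.
\end{proof}

We now return to closed manifolds. A differential form on an affine or NIL-affine manifold is called polynomial if it has polynomial coefficients in each chart.

\begin{corollary}\label{cor:manifolds}
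Let $M$ be a closed connected affine or NIL-affine manifold. Suppose that $\dim M\leq 5$, or that the Zariski closure of the holonomy has real rank at most one. Then every nonconstant polynomial is unbounded on the developing image, and every polynomial function on $M$ is constant. Moreover, the space of closed polynomial $1$-forms on $M$ embeds in $H^1(M;\R)$.
\end{corollary}

\begin{proof}
The developing image is open. It is swept by the holonomy group, with $C_0$ the image of a compact subset of $\widetilde M$ that projects onto $M$. The first claim therefore follows from Theorems \ref{thm:rank} and \ref{thm:dim}.

A polynomial function on $M$ is bounded, and it is the pull-back of a polynomial on $X$ by the developing map. So it is constant.

If a closed polynomial $1$-form is exact on $M$, its primitive is polynomial in each chart. The primitive is then constant, and the form is zero.
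\end{proof}

\begin{remark}\label{rmk:limits}
Lemma \ref{lem:poles} and Corollary \ref{cor:critical} hold in every dimension and rank. Theorem \ref{thm:rank} uses the hypothesis on the rank to make $A'$ trivial. Theorem \ref{thm:dim} uses the bound on the dimension in three places: the cone in Step 1 is simplicial, the space $Y_0$ in Step 2 has dimension at most three, and the hypersurface $\{\sigma=0\}$ in Step 3 is defined by a binomial. In dimension six each of these properties can fail, and the argument above does not apply.
\end{remark}

\begin{thebibliography}{9}

\bibitem{DP} K.~Dekimpe and N.~Petrosyan, \emph{Crystallographic actions on contractible algebraic manifolds}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2765--2786.

\bibitem{DGH} F.~Diaf, B.~Galiay and M.~Hanounah, \emph{On divisible domains of the flat affine space with parallel volume}, arXiv:2611.19331 (2026).

\bibitem{Fried} D.~Fried, \emph{Polynomials on affine manifolds}, Trans. Amer. Math. Soc. \textbf{274} (1982), 709--719.

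\bibitem{FGH} D.~Fried, W.~Goldman and M.~W.~Hirsch, \emph{Affine manifolds with nilpotent holonomy}, Comment. Math. Helv. \textbf{56} (1981), 487--523.

\bibitem{GH1} W.~Goldman and M.~W.~Hirsch, \emph{Polynomial forms on affine manifolds}, Pacific J. Math. \textbf{101} (1982), 115--121.

\bibitem{GH2} W.~Goldman and M.~W.~Hirsch, \emph{Affine manifolds and orbits of algebraic groups}, Trans. Amer. Math. Soc. \textbf{295} (1986), 175--198.

\bibitem{Mostow} G.~D.~Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. \textbf{78} (1956), 200--221.

\end{thebibliography}

\end{document}
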